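\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pp}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\ex}{\mathsf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\Wp}{W^{\rm per}_N}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\begin{document}

\title{Discontinuous onset of rigidity in random fibre networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A disordered network of flexible fibres can be deformed at no cost up to a critical
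strain, where it becomes rigid. It has been debated whether the elastic modulus of the
infinite network jumps at this strain or grows continuously from zero. We answer this
question for periodic graphs whose edges are ropes with bounded random lengths. In every
dimension and for disorder of any strength, the modulus jumps at almost every critical
strain where the stress has full rank, and the tensions have stretched exponential tails,
uniformly in the size of the sample. On the square lattice with independent atomless
lengths, at almost every critical strain, there is a jump if and only if the network locks
before its shortest paths are pulled straight.
\end{abstract}

\section{Introduction}

Consider a periodic graph in $\R^d$, $d\geq2$, whose edges are elastic fibres of random
lengths, freely hinged at the vertices. A fibre without bending stiffness buckles when its
ends are brought together. It therefore acts as a rope, see (\ref{energy}). Under a
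macroscopic deformation $F$, the energy per unit volume has a limit $W(F)$, as in the work
of Dal Maso and Modica \cite{DM} and of Alicandro, Cicalese and Gloria \cite{ACG}. The
function $W$ vanishes on a convex body $K$, and the points of $\partial K$ are the critical
strains.

The transition across $\partial K$ is a standard explanation for the stiffening of collagen
and of other biopolymer networks, but its order has been disputed. Sharma et al.\
\cite{Sha} described it as continuous, and they attributed the jump seen in networks of
ropes to the finite size of the samples. Vermeulen, Bose, Storm and Ellenbroek \cite{VBSE}
argued that the modulus is discontinuous, because a state of self-stress appears at the
critical strain. Merkel, Baumgarten, Tighe and Manning \cite{MBTM}, who give an account of
the controversy, expressed the jump of a finite sample in terms of this self-stress. For
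simulations of ropes and of the dependence on the size, see Arzash et al.\
\cite{Arz19,Arz20}, Lee and Merkel \cite{LM} and Pandit, MacKintosh and Sharma \cite{PMS}.

In a finite sample, the jump is inversely proportional to the mean square of the tensions,
once their mean is normalized. It disappears in the limit if the tensions concentrate on
sparse chains of fibres. The problem is thus to bound the tensions in $L^2$, while the
variational principle only bounds them in $L^1$. The mathematical results that we know of
for such constraints, for instance those of Duerinckx and Gloria \cite{DG}, give the
existence of a homogenized energy and do not address this point.

Our main result is that the tensions do not concentrate. Call a critical strain
non-degenerate if the matrices normal to $K$ at this point, which are the possible mean
stresses, are invertible. At almost every such strain, the tensions in a periodic sample
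have a stretched exponential tail that does not depend on the period (theorem \ref{tails}).
Hence the modulus of the infinite network jumps, and so does the proportion of stretched
fibres (theorem \ref{jump}). The disorder is not assumed to be small.

In the plane, the condition has a geometric meaning. Every $F\in K$ satisfies
$|Fx|\leq\mu(x)$, where $\mu$ is the time constant of first-passage percolation with the
lengths as passage times, and $F$ is non-degenerate exactly when the inequality is strict
in all directions. If there are no bigeodesics, this condition is also necessary for a
jump (theorem \ref{plane}). In the last section it is verified on open sets of strains for
the honeycomb, diamond and square lattices.

Two points should be kept in mind about the scope of these results. A null set of critical
strains is excluded. Also, we do not treat diluted lattices, or springs that resist
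compression.

The proof has two parts. We first show that the constraints homogenize at an algebraic
rate. This rests on a concentration estimate, in which the influence of an edge is
controlled by a variational principle and a maximum principle. Influences were bounded in
this way by Kesten \cite{Kes} for passage times and by Boivin \cite{Boi} for effective
conductances. Rates of convergence were deduced from concentration, for passage times, by
Alexander \cite{Ale} and Tessera \cite{Tes}. We then carry a bound on the stress from the
scale of the sample down to the scale of the edges. Here we follow the scheme of Avellaneda
and Lin \cite{AL}, adapted to random media by Armstrong and Smart \cite{AS}. The uniform
ellipticity assumed in these works is not available, and the smoothness of $K$ is unknown.
It turns out that a second order expansion of $\partial K$ at the one point $F$ is enough,
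and Alexandrov's theorem provides it almost everywhere.

We close this introduction with the notation. For $d\times d$ matrices,
$A:B=\tr(A^\top B)$, and $|\cdot|$ is the Euclidean norm of a vector or of a matrix. The
divergence of a matrix field is taken row by row. $B_r$ is the open ball of radius $r$
centred at the origin and $Q_N=[0,N)^d$. We fix a smooth radial function $\eta\geq0$ with
compact support in $B_1$, with integral $1$, and positive on the closure of $B_{1/2}$. We
put $\eta_r(y)=r^{-d}\eta(y/r)$. The constants $c,C\in(0,\infty)$ may change from line to
line. They depend on the network and, when a critical strain has been fixed, on this
strain.

\section{The random network}

Let $V$ be a locally finite subset of $\R^d$ which contains $\Z^d$, and let $\cL$ be a set
of oriented edges $e=(e_-,e_+)$ with endpoints in $V$. We assume that the graph is
connected, that it is invariant under the translations of $\Z^d$, and that there are
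finitely many edges up to translation. Put $\bar e=e_+-e_-$. A configuration is a map
$u:V\to\R^d$, and $\nabla u(e)=u(e_+)-u(e_-)$.

The environment $\omega=(\omega_z;z\in\Z^d)$ is an i.i.d.\ family with values in a standard
Borel space, and $(\tau_z\omega)_y=\omega_{y+z}$. The lengths of the fibres are measurable
functions of $\omega$ such that, for a constant $\kappa\geq 1$,
$$\ell(e+z,\omega)=\ell(e,\tau_z\omega),\qquad \kappa^{-1}\leq\ell(e,\omega)\leq\kappa .$$
We assume that $\ell(e,\cdot)$ depends only on the $\omega_z$ with $|z-e_-|\leq R_0$. This
covers independent lengths. It also covers the lengths obtained by giving small independent
displacements to the vertices of a lattice.

A configuration is {\it admissible} in a set if $|\nabla u(e)|\leq\ell(e)$ for all the
edges with both endpoints in this set. Take $R_0$ so large that $|\bar e|\leq R_0$ for all
$e$, and that any two vertices $x,y$ are joined by a path of at most $R_0(1+|x-y|)$ edges
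which stays within distance $R_0$ of the segment $[x,y]$. If $u$ is admissible in this
neighbourhood of the segment, then
\begin{equation}\label{lip}
|u(x)-u(y)|\leq\kappa R_0(1+|x-y|).
\end{equation}

Let $\cL_N$ be the set of edges with $e_-\in Q_N$. The energy per unit volume is
\begin{equation}\label{energy}
\cE_N(u,\omega)=\frac1{2N^d}\sum_{e\in\cL_N}\big(|\nabla u(e)|-\ell(e,\omega)\big)_+^2 .
\end{equation}
For a $d\times d$ matrix $F$, let $W_N(F)$ be the minimum of $\cE_N$ over the
configurations such that $u(x)=Fx$ whenever $\dist(x,\R^d\setminus Q_N)\leq2R_0$.
Minimizers in adjacent cubes can be glued, so that
$\limsup_{M}\EE W_M(F)\leq\EE W_N(F)$ for every $N$. Hence we can define
$$W(F)=\lim_{N\to\infty}\EE W_N(F),\qquad K=\{F\ ;\ W(F)=0\}.$$

We shall also use periodic samples. Let $\omega^N$ be the $N$-periodic environment that
agrees with $\omega$ in $Q_N$, and let $\Wp(F)$ be the minimum of $\cE_N(u,\omega^N)$ over
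the configurations such that $u(x)-Fx$ is $N$-periodic. The periodic extension of a
minimizer for $W_N$ shows that
\begin{equation}\label{perdir}
\Wp(F)\leq W_N(F)+C(1+|F|^2)/N .
\end{equation}
In the other direction, suppose that $|\nabla u|\leq C$ and $|u(x)-Fx|\leq m$ in $B_{dN}$,
with $m\geq1$. Interpolating between $u$ and $Fx$ in a boundary layer of width $m$, we get
\begin{equation}\label{cutoff}
W_N(F)\leq\cE_N(u,\omega)+C(F)\,m/N .
\end{equation}

The second property below expresses the convexity of the constraints with respect to the
Gram matrix. This convexity is familiar in the theory of tensegrities and in semidefinite
programming \cite{Con,SBXD}.

\begin{prop}\label{convex}
\begin{enumerate}
\item $\sqrt W$ is convex, and $K$ is a compact convex set with $0$ in its interior.
\item If $F,G\in K$, $0\leq t\leq1$ and $H^\top H\leq(1-t)F^\top F+tG^\top G$, then $H\in K$.
\end{enumerate}
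\end{prop}

\begin{proof}
The function $u\mapsto(|\nabla u(e)|-\ell(e))_+$ is convex and nonnegative. So
$(\EE W_N)^{1/2}$ is convex by Minkowski's inequality. If $F$ is small, $x\mapsto Fx$ is
admissible. Let $z_1,\dots,z_d$ be the canonical basis. If $u-Fx$ is periodic, the mean of
$u(z+z_i)-u(z)$ over $z\in\Z^d\cap Q_N$ is $Fz_i$. With (\ref{perdir}), this gives
$|F|\leq C(1+W(F)^{1/2})$.

For the second property, there is a linear contraction $P:\R^{2d}\to\R^d$ such that
$Hx=P(\sqrt{1-t}\,Fx,\sqrt t\,Gx)$. If $u_1,u_2$ are minimizers for $W_N(F)$ and $W_N(G)$,
then $u=P(\sqrt{1-t}\,u_1,\sqrt t\,u_2)$ satisfies
$|\nabla u|\leq\max(|\nabla u_1|,|\nabla u_2|)$. Hence $W_N(H)\leq W_N(F)+W_N(G)$.
\end{proof}

Denote the gauge and the support function of $K$ by
$$\Phi(G)=\inf\{t>0\ ;\ G\in tK\},\qquad h(P)=\max_{G\in K}P:G .$$
A {\it critical strain} is a point $F\in\partial K$. A {\it normal} at $F$ is a matrix $S$
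such that $h(S)=S:F=1$. We say that $F$ is {\it non-degenerate} if all the normals at $F$
are invertible. We say that $F$ is {\it regular} if it is invertible and if
\begin{equation}\label{taylor}
\Phi(F+H)=1+S:H+\tfrac12\,\cA H:H+o(|H|^2)
\end{equation}
for some matrix $S$ and some symmetric linear map $\cA$. In that case $S$ is the only
normal at $F$. By Alexandrov's theorem \cite[section 6.4]{EG}, a convex function has a
second order expansion at almost every point. Since $\Phi$ is homogeneous, {\it almost
every critical strain is regular}, for the surface measure on $\partial K$.

\begin{prop}\label{geom}
Let $F$ be a critical strain.
\begin{enumerate}
\item $F$ is non-degenerate if and only if $\Phi(\Pi F)<1$ for every orthogonal projection
$\Pi$ onto a hyperplane. In particular, the non-degenerate strains form an open subset of
$\partial K$.
\item If $F$ is regular, there is a number $\beta=\beta(F)\geq0$ such that
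\begin{equation}\label{beta}
W(F+H)=\tfrac12\beta^2(S:H)_+^2+o(|H|^2),
\end{equation}
and $W(G)\geq\frac12\beta^2(S:G-1)_+^2$ for all $G$.
\item If $F$ is regular and non-degenerate, then
\begin{align}
1-S:G&\geq c\,|G-F|^2&&\hbox{if }G\in K,\label{outer}\\
1-P:F&\geq c\,|P-S|^2&&\hbox{if }h(P)=1,\label{inner}\\
\cA H:H&\geq c\,|H|^2&&\hbox{if }S:H=0.\label{ellip}
\end{align}
\end{enumerate}
\end{prop}

By (\ref{beta}), the elasticity tensor is $0$ on one side of $\partial K$ and
$\beta^2S\otimes S$ on the other. So the modulus jumps at $F$ if and only if $\beta(F)>0$.

\begin{proof}
1. If a normal $S$ is singular, then $\Pi S=S$ for some $\Pi$, and
$\Phi(\Pi F)\geq S:\Pi F=1$. Conversely, $\Pi K\subset K$ by proposition \ref{convex}. If
$\Phi(\Pi F)=1$ and $S$ is a normal at $\Pi F$, then $\Pi S$ is a singular normal at $F$.

2. The convex function $\sqrt{2W}$ is nonnegative and vanishes on $K$. Its subdifferential
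at $F$ is compact and convex, contains $0$, and lies in the normal cone $\R_+S$. It is
therefore a segment $[0,\beta S]$, and both assertions follow.

3. Let $\Gamma=SF^\top$, so that $S:MF=M:\Gamma$ for every matrix $M$. If $M$ is a
contraction then $MF\in K$, whence $M:\Gamma\leq\tr\Gamma=1$. So the trace of $\Gamma$ is
the sum of its singular values. Since $\Gamma$ is invertible, it is symmetric and positive
definite.

Let $G\in K$ and $M=GF^{-1}$. By proposition \ref{convex}, the matrix
$F_t=(I+t(M^\top M-I))^{1/2}F$ belongs to $K$ for $0\leq t\leq1$. Differentiating
$S:F_t\leq1$ at $t=0$, we find that $M^\top M:\Gamma\leq1$. Then
$$(M-I)^\top(M-I):\Gamma=M^\top M:\Gamma-2\,S:G+1\leq2(1-S:G),$$
which is (\ref{outer}). To get (\ref{ellip}), apply (\ref{outer}) to
$G=(F+tH)/\Phi(F+tH)$ and let $t\to0$. Finally $\Phi$ grows linearly, so (\ref{taylor})
gives $P:(F+H)\leq\Phi(F+H)\leq1+S:H+C|H|^2$ for all $H$. The choice $H=(P-S)/2C$ gives
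(\ref{inner}).
\end{proof}

\section{Homogenization of the constraints}

In this section, $\rho$ is larger than a constant that depends only on the network, and
$$\delta=\rho^{-\alpha},\qquad \alpha=\frac1{d+3}.$$
Let $\psi$ be the convolution of $\eta_{\rho/2}$ with the indicator of
$[-\frac12,\frac12]^d$. It is even, it is supported in $B_\rho$, and its derivatives of
order $k$ are $O(\rho^{-d-k})$. Moreover $\int\psi=1$ and
$\sum_{z\in\Z^d}\psi(y-z)=1$ for all $y$. The average of a configuration is the smooth
function
$$u_\rho(y)=\sum_{z\in\Z^d}\psi(y-z)u(z).$$
If $u$ is admissible in $y+B_{2\rho}$, then by (\ref{lip}),
$|u_\rho(y)-u(\lfloor y\rfloor)|\leq C\rho$, $|\nabla u_\rho(y)|\leq C$ and
$|\nabla^2u_\rho(y)|\leq C/\rho$. If $u(x)=Fx$, then $\nabla u_\rho=F+O(|F|/\rho)$.

\subsection{A concentration estimate}

We use Talagrand's convex distance inequality \cite[section 4.1]{Tal}:

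\smallskip\noindent{\it
Let $A$ be an event in a finite product of probability spaces, and let
$$d_A(\omega)=\sup\Big\{\inf_{\omega'\in A}\sum_{z:\,\omega_z\neq\omega'_z}a_z\ ;\
a_z\geq0,\ \sum_za_z^2\leq1\Big\}.$$
Then $\pp(A)\,\pp(d_A\geq t)\leq e^{-t^2/4}$ for all $t>0$.}

\smallskip
Let $\cU$ be the set of maps $U:V\cap B_{2\rho}\to\R^d$ that vanish at $0$ and satisfy
(\ref{lip}) for all $x,y$. For $U\in\cU$, let
$$D_U(\omega)=\min\Big\{\max_{V\cap B_{2\rho}}|u-U|\ ;\ u\hbox{ is admissible in }
B_{3\rho}\Big\}.$$

\begin{lem}\label{conc}
For all $U\in\cU$ and $s,t>0$,
$$\pp(D_U\leq s)\,\pp(D_U\geq s+t)\leq\exp(-ct^2/\rho).$$
\end{lem}

\begin{proof}
Let $u$ be a minimizer in the environment $\omega$. The problem is convex and finite
dimensional, and the constraints are strict at $u=0$. By the Kuhn-Tucker conditions, there
are vectors $g(x)$, $x\in V\cap B_{2\rho}$, with
$$\sum_x|g(x)|\leq1,\qquad\sum_xg(x)\cdot(U(x)-u(x))=D_U(\omega),$$
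and vectors $\sigma(e)$, indexed by the edges of $B_{3\rho}$, with
\begin{equation}\label{kkt}
\sum_e\sigma(e)\cdot\nabla w(e)=\sum_xg(x)\cdot w(x)\quad\hbox{for all }w.
\end{equation}
Each $\sigma(e)$ is a nonnegative multiple of $\nabla u(e)$, and it vanishes unless
$|\nabla u(e)|=\ell(e)$. Taking $w=u$, we get
$$D_U(\omega)=\sum_xg(x)\cdot U(x)-\sum_e\ell(e,\omega)|\sigma(e)|.$$
In particular, $\sum_e|\sigma(e)|\leq C\rho$.

Next, let $\sigma(e_0)\neq0$ and $f=\sigma(e_0)/|\sigma(e_0)|$. In (\ref{kkt}), take $w=f$
on the set where $f\cdot u$ is at least its value at the head of $e_0$, and $w=0$
elsewhere. All the terms on the left are nonnegative, and the term of $e_0$ is
$|\sigma(e_0)|$. Hence $|\sigma(e_0)|\leq1$. It follows that the numbers
$a_z=\sum_{|e_--z|\leq R_0}|\sigma(e)|$ satisfy $\sum_za_z^2\leq C\rho$.

If $u'$ is admissible in another environment $\omega'$, then by (\ref{kkt}),
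$$\max|U-u'|\geq\sum_xg\cdot(U-u')\geq\sum_xg\cdot U-\sum_e\ell(e,\omega')|\sigma(e)|.$$
Therefore $D_U(\omega')\geq D_U(\omega)-\kappa\sum_{\omega_z\neq\omega'_z}a_z$. With
$A=\{D_U\leq s\}$, this shows that $d_A\geq ct/\sqrt\rho$ on $\{D_U\geq s+t\}$.
\end{proof}

\subsection{Approximate correctors}

Given an event $\cG_\rho$ and $r\geq\rho$, we say that an environment $\omega$ is
{\it $(\rho,r)$-good} if $\tau_z\omega\in\cG_\rho$ for all $z\in\Z^d\cap B_{5r}$.

\begin{prop}\label{rate}
There are events $\cG_\rho$, depending only on the $\omega_z$ with $z\in B_{4\rho}$, such
that $\pp(\cG_\rho^c)\leq C\exp(-c\sqrt\rho)$ and such that the following holds in every
$(\rho,r)$-good environment.
\begin{enumerate}
\item[(a)] If $u$ is admissible in $B_{5r}$, then $\Phi(\nabla u_\rho)\leq1+C\delta$ in
$B_r$.
\item[(b)] For every $F\in K$, there is a configuration $u$ such that, in $B_{3r}$,
$$|u(x)-Fx|\leq C\delta\rho,\qquad|\nabla u(e)|\leq(1+C\delta)\,\ell(e).$$
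\end{enumerate}
\end{prop}

\begin{proof}
By rounding the values of $U$ on a grid of mesh $c\delta\rho$, we find a subset
$\cU_0\subset\cU$, with at most $\exp(C\delta^{-d}|\log\delta|)$ elements, which is
$\delta\rho$-dense in $\cU$ for the uniform norm. Note that
$\delta^2\rho=\delta^{-d-1}\geq\sqrt\rho$. By lemma \ref{conc}, for each $U\in\cU_0$, one
of the events $\{D_U\geq2\delta\rho\}$ and $\{D_U\leq\delta\rho\}$ has probability at most
$\exp(-c\delta^{-d-1})$. Call $U$ {\it attainable} if the first one does. Let $\cG_\rho$ be
the event that $D_U<2\delta\rho$ for all attainable $U$ and $D_U>\delta\rho$ for all the
other $U\in\cU_0$. A union bound gives the estimate of $\pp(\cG_\rho^c)$.

Let $K_\rho$ be the convex hull of the matrices
$$F_U=\nabla U_\rho(0)=-\sum_{z\in\Z^d}U(z)\otimes\nabla\psi(z),\qquad U\hbox{ attainable}.$$
This set is deterministic, and it is bounded uniformly in $\rho$. We first prove (a) and
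(b) for $K_\rho$, and then we compare $K_\rho$ with $K$.

Let $\omega\in\cG_\rho$ and let $u$ be admissible in $B_{3\rho}$. Then $u-u(0)$ is within
$\delta\rho$ of some $U\in\cU_0$, and this $U$ must be attainable. Hence $K_\rho$ is not
empty and
\begin{equation}\label{arho}
\dist(\nabla u_\rho(0),K_\rho)\leq C\delta .
\end{equation}

Now let $\omega$ be $(\rho,r)$-good and let $U$ be attainable. For each
$z\in\Z^d\cap B_{5r}$, there is a configuration $u^z$, admissible in $z+B_{3\rho}$, such
that $|u^z(x)-U(x-z)|\leq2\delta\rho$ in $z+B_{2\rho}$. For $x\in V\cap B_{3r}$, put
$$u(x)=F_Ux+\sum_z\psi(x-z)u^z(x)-U_\rho(0).$$
Since $\sum_z\psi(x-z)U(x-z)=U_\rho(0)+O(1)$, we have $|u(x)-F_Ux|\leq C\delta\rho$.
Moreover,
\begin{align*}
\nabla u(e)=F_U\bar e&+\sum_z\psi(e_--z)\nabla u^z(e)\\
&+\sum_z\big(\psi(e_+-z)-\psi(e_--z)\big)u^z(e_+).
\end{align*}
The first sum has norm at most $\ell(e)$. In the second one, replace $u^z(e_+)$ by
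$U(\lfloor e_+\rfloor-z)$, and the difference of the values of $\psi$ by
$\nabla\psi(\lfloor e_+\rfloor-z)\cdot\bar e$. The errors are $O(\delta)$ and $O(1/\rho)$,
and the result is $-F_U\bar e$. Hence $|\nabla u(e)|\leq\ell(e)+C\delta$. By taking convex
combinations, we obtain (b) for all $F\in K_\rho$.

Let $\rho\leq\rho'\leq2\rho$. With positive probability, the environment is both
$(\rho,4\rho)$-good and $(\rho',4\rho)$-good. Take the configuration just constructed at
one of the two scales, divide it by $1+C\delta$, and apply (\ref{arho}) at the other scale.
This shows that the Hausdorff distance between $K_\rho$ and $K_{\rho'}$ is at most
$C\delta$. Summing over dyadic scales, we see that $K_\rho$ is within $C\delta$ of a compact
convex set $K_\infty$. So (b) holds for all $F\in K_\infty$, after adding to $u$ a linear
map of norm $O(\delta)$.

It remains to show that $K_\infty=K$. Then (a) follows from the translates of (\ref{arho})
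and from the bound on $\nabla^2u_\rho$.

If $F\in K_\infty$, use (b) with $\rho=\sqrt N$ and $r=dN$. By (\ref{cutoff}), $W_N(F)\to0$
in probability. Since $W_N(F)$ is bounded, $F\in K$.

Conversely, let $F\in K$ and let $Z$ be a matrix of norm $1$. Let $M(\omega)$ be the maximum
of $Z:\nabla u_\rho(0)$ over the configurations admissible in $B_{3\rho}$. Then
$0\leq M\leq C$, and $\EE M\leq\max_{G\in K_\infty}Z:G+C\delta$ by (\ref{arho}). For an
arbitrary $u$, let $s$ be the sum of $(|\nabla u|-\ell)_+$ over the edges of $B_{3\rho}$.
Then $u/(1+\kappa s)$ is admissible there, so that $Z:\nabla u_\rho(0)\leq M+Cs$. Apply
this to the translates of a minimizer for $\Wp(F)$, with $N>8\rho$, and average over the
translations and over the environment. We get
$$Z:F\leq\EE M+C/\rho+C\rho^d\big(\EE\Wp(F)\big)^{1/2}.$$
By (\ref{perdir}), the last term tends to $0$ as $N\to\infty$. Letting then
$\rho\to\infty$, we conclude that $F\in K_\infty$.
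\end{proof}

\subsection{Averaged stresses}

A {\it locked state} is a pair $(u,\sigma)$, where $u$ is admissible in the whole graph
and $\sigma:\cL\to\R^d$ satisfies
\begin{equation}\label{locked}
\sigma(e)\cdot\nabla u(e)=\ell(e)|\sigma(e)|\quad\hbox{for all }e,\qquad
\sum_e\sigma(e)\cdot\nabla w(e)=0
\end{equation}
for all $w$ with finite support. The number $|\sigma(e)|$ is the tension of the fibre $e$.
The first condition says that only taut fibres pull, and the second one that the forces
balance at each vertex.

Define the averaged stress by
$$\Sigma_\rho(y)=\sum_e\psi_e(y)\,\sigma(e)\otimes\bar e,\qquad
\psi_e(y)=\int_0^1\psi(y-e_--t\bar e)\,dt .$$
Since $\bar e\cdot\nabla\psi_e(y)=\psi(y-e_-)-\psi(y-e_+)$, we have $\dv\Sigma_\rho=0$.

The value of $\rho$ will change from one scale to the next. For this reason we introduce
three quantities that do not depend on it:
$$a(s)=\sum_e\eta_s(e_-)\ell(e)|\sigma(e)|,\qquad
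\bar\Sigma(s)=\sum_e\eta_s(e_-)\,\sigma(e)\otimes\bar e,$$
$$\bar F(s)=-\int u(\lfloor y\rfloor)\otimes\nabla\eta_s(y)\,dy .$$

\begin{lem}\label{average}
Let $\rho=r^{1/4}$. Let $(u,\sigma)$ be a locked state in a $(\rho,r)$-good environment,
such that $\sum_{e_-\in B_{2r}}|\sigma(e)|\leq\Lambda r^d$. Let $0<\theta<1$. Then for
$\theta r\leq s\leq r$,
\begin{align*}
\int\eta_s\,\Sigma_\rho&=\bar\Sigma(s)+O(\delta),&
\int\eta_s\nabla u_\rho&=\bar F(s)+O(\delta),\\
\int\eta_s\,\Sigma_\rho:\nabla u_\rho&=a(s)+O(\delta),&
\int\eta_s\,h(\Sigma_\rho)&=a(s)+O(\delta),
\end{align*}
where the constants depend on $\theta$ and $\Lambda$.
\end{lem}

\begin{proof}
The function $\psi_e$ has integral $1$ and is supported in $e_-+B_{2\rho}$, and
$\rho/r\leq\delta$. This gives the first estimate. The second one follows from an
integration by parts.

For the third one, assume that $u(0)=0$, so that $|u|\leq Cr$ in $B_{3r}$. On the support
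of $\psi_e$ we have $u_\rho=u(e_-)+O(\rho)$. Therefore
\begin{align*}
\int\eta_s\,\Sigma_\rho:\nabla u_\rho&=-\int\Sigma_\rho:(u_\rho\otimes\nabla\eta_s)\\
&=-\sum_e\big(\sigma(e)\cdot u(e_-)\big)\big(\eta_s(e_+)-\eta_s(e_-)\big)+O(\rho/r).
\end{align*}
By (\ref{locked}) with $w=\eta_su$, the last line equals
$\sum_e\eta_s(e_+)\ell(e)|\sigma(e)|+O(\rho/r)$, which is $a(s)+O(\rho/r)$.

By (a) of proposition \ref{rate}, $\Sigma_\rho:\nabla u_\rho\leq(1+C\delta)h(\Sigma_\rho)$
in $B_r$. This gives the lower bound in the last estimate. For the upper bound, let
$y\in B_r$ and $G\in K$. Let $u^G$ be the configuration given by (b), and let
$w(x)=u^G(x)-Gx$. The gradient of $x\mapsto\psi(y-x)w(x)$ on the edge $e$ is
$\psi_e(y)\nabla w(e)+O(\delta\rho^{-d})$. Use this function in (\ref{locked}), and write
$G\bar e=\nabla u^G(e)-\nabla w(e)$. We obtain
$$\Sigma_\rho(y):G\leq\sum_e\psi_e(y)\ell(e)|\sigma(e)|
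+C\delta\rho^{-d}\sum_{|e_--y|\leq2\rho}|\sigma(e)| .$$
Now take the maximum over $G\in K$ and integrate against $\eta_s$.
\end{proof}

\section{Regularity for the homogenized problem}

In this section, $F$ is a regular and non-degenerate critical strain, with normal $S$. We
consider a Lipschitz map $w:B_1\to\R^d$ and a bounded matrix field $\Sigma$ on $B_1$ such
that
$$\nabla w\in K\ \hbox{ a.e.},\qquad\dv\Sigma=0.$$
The homogenized form of the first condition in (\ref{locked}) is
$\Sigma:\nabla w=h(\Sigma)$. By lemma \ref{average}, it holds approximately for the
averages of a locked state. Define the pressure and the excess by
$$p=h(\Sigma),\qquad\ex=(p-\Sigma:F)+(1-S:\nabla w).$$
Both terms of $\ex$ are nonnegative, and so are $p$ and $p-\Sigma:\nabla w$.

\begin{prop}\label{step}
There is a constant $C_*$ with the following property. For every $\theta\in(0,1/8]$, there
are $\eps_\theta>0$ and $C_\theta<\infty$ such that, if $0<\eps\leq\eps_\theta$ and
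$$\int\eta\,p\leq2,\quad\frac12\leq\int\eta_{1/4}\,p\leq2,\quad
\int\eta\,\ex\leq\eps^2,\quad\int\eta\,(p-\Sigma:\nabla w)\leq\eps^3,$$
then
$$\int\eta_\theta\,\ex\leq C_*\eps^2\qquad\hbox{and}\qquad
\Big|\int(\eta_t-\eta_{1/4})\,p\,\Big|\leq C_\theta\,\eps\quad\hbox{for }
t=\theta,\ \theta/4 .$$
\end{prop}

What matters is that $C_*$ does not depend on $\theta$. The proof is a blow-up argument, of
the kind used for partial regularity by Evans \cite{Eva} and by Anzellotti and Giaquinta
\cite{AG}.

Dividing $\Sigma$ by $\int\eta_{1/4}p$ changes $p$, $\ex$ and $p-\Sigma:\nabla w$ by factors
between $1/2$ and $2$. So we may assume that $\int\eta_{1/4}p=1$. Write
$$\Sigma=pP=pS+\Theta,\qquad v(y)=w(y)-Fy-v_0,$$
where $P=S$ on $\{p=0\}$, and where the constant $v_0$ gives $v$ mean zero on $B_{1/4}$. By
(\ref{outer}) and (\ref{inner}), the hypotheses imply that
\begin{equation}\label{apriori}
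\int_{B_{1/2}}p\leq C,\qquad
\int_{B_{1/2}}\big(p\,|P-S|^2+|\nabla v|^2+|S:\nabla v|\big)\leq C\eps^2 .
\end{equation}
In particular, $\|\Theta\|_{L^1(B_{1/2})}\leq C\eps$. Since $S$ is invertible, the
equilibrium equation can be written
\begin{equation}\label{gradp}
\nabla p=-\dv(S^{-1}\Theta).
\end{equation}
If $\chi\in C_c^\infty(B_{1/2})$, then $\chi-(\int\chi)\eta_{1/4}$ is the divergence of a
smooth field with compact support in $B_{1/2}$. Hence
\begin{equation}\label{meanp}
\Big|\int\chi\,(p-1)\Big|\leq C(\chi)\,\eps,
\end{equation}
and $C(\chi)$ is uniform over the translates of $\chi$ supported in a fixed compact subset
of $B_{1/2}$. This proves the second assertion of the proposition.

For the first one, we must exclude concentrations of the pressure. Singular integrals are
not bounded on $L^1$, but this can be made up for by the sign of $p$.

\begin{lem}\label{pressure}
For small $\eps$, we can write $p-1=f+f'$ in $B_{1/4}$, with
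$$\|f\|_{L^2(B_{1/4})}\leq C\eps,\qquad
\|f'\|_{L^1(B_{1/4})}+\|\Theta1_{\{p>2\}}\|_{L^1(B_{1/4})}\leq C\eps^{2-1/(d+2)} .$$
\end{lem}

\begin{proof}[Proof of lemma \ref{pressure}]
Let $\cR\Theta=-\Delta^{-1}\dv\dv(S^{-1}\Theta)$. This operator is a combination of second
order Riesz transforms. It is bounded on $L^2$ and of weak type $(1,1)$
\cite[chapter II]{Ste}, and its adjoint maps $C_c^\infty$ into $L^\infty$.

Let $B''\Subset B'\Subset B\subset B_{1/2}$ be balls centred at $0$, and put
$m(B)=\int_{B\cap\{p>2\}}p$. By (\ref{gradp}), the function $g=p-1-\cR(\Theta1_B)$ is
harmonic in $B$. By the mean value property, (\ref{meanp}) and the bound on
$\|\Theta\|_{L^1}$, we have $|g|\leq C\eps$ in $B'$. Let
$$f=g+\cR(\Theta1_{B\cap\{p\leq2\}}),\qquad f'=\cR(\Theta1_{B\cap\{p>2\}}),\qquad
b=\|\Theta1_{B\cap\{p>2\}}\|_{L^1}.$$
Then $p-1=f+f'$ in $B$. By (\ref{apriori}), $\|f\|_{L^2(B')}\leq C\eps$ and
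$b\leq C\eps\,m(B)^{1/2}$.

Since $p\geq0$, we have $f'\geq-1-|f|$. So the negative part of $f'$ is at most
$\min(|f'|,2)+2f^2$. By the weak type inequality,
$$\int_{B'}\min(|f'|,2)\leq C\eps^2+\int_{\eps^2}^2\frac{Cb}t\,dt
\leq C\eps^2+Cb\,|\log\eps| .$$
Let $\chi$ be a smooth cut-off function between $B''$ and $B'$. Then $|\int\chi f'|\leq Cb$,
and therefore
$$\|f'\|_{L^1(B'')}\leq\int\chi f'+2\int\chi\,(f')_-\leq C\eps^2+Cb\,|\log\eps| .$$
On $\{p>2\}$, one of $|f|$ and $|f'|$ is at least $(p-1)/2>1/2$, so that
$p\leq8f^2+4|f'|$. With $\hat\eps=\eps|\log\eps|$, we have proved that
$$m(B'')+\|f'\|_{L^1(B'')}+b\leq C\hat\eps^{\,2}+C\hat\eps\,m(B)^{1/2}.$$
Start from $m(B_{1/2})\leq C$ and apply this $k$ times, with radii that decrease from $1/2$
to $1/4$. At the last step, the right side is at most $C\hat\eps^{\,2-2^{1-k}}$. It suffices
to take $2^{1-k}<1/(d+2)$.
\end{proof}

\begin{proof}[Proof of proposition \ref{step}]
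Fix $\theta$ and consider a sequence of normalized pairs $(w,\Sigma)$ for which $\eps\to0$.
It is enough to show that, along a subsequence, $\eps^{-2}\int\eta_\theta\ex$ has a limit
which is bounded by a constant independent of $\theta$ and of the sequence.

We work in $B_{1/4}$. By lemma \ref{pressure}, $\Sigma-S=X+Y$, where
\begin{align*}
X&=fS+\Theta1_{\{p\leq2\}},&\|X\|_{L^2}&\leq C\eps,\\
Y&=f'S+\Theta1_{\{p>2\}},&\|Y\|_{L^1}&\leq C\eps^{2-1/(d+2)}.
\end{align*}
By (\ref{apriori}), $\|v\|_{H^1}\leq C\eps$. Since $K$ is bounded, $v$ is uniformly
Lipschitz, and so $\|v\|_{L^\infty}\leq C\eps^{2/(d+2)}$. Hence
\begin{equation}\label{small}
\|Y\|_{L^1}\|v\|_{L^\infty}=o(\eps^2).
\end{equation}
Along a subsequence, $v/\eps\to v_\infty$ weakly in $H^1$ and strongly in $L^2$, while
$f/\eps\to\pi$ and $X/\eps\to X_\infty$ weakly in $L^2$. The norms of the limits are at most
$C$. Moreover $\dv X_\infty=0$, and $S:\nabla v_\infty=0$ by (\ref{apriori}).

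We claim that
\begin{equation}\label{linear}
X_\infty=\pi S+\cA\nabla v_\infty .
\end{equation}
Let $\zeta=1-P:\nabla w\geq0$. We know that $\int p\zeta\leq C\eps^3$ and that $p\to1$ in
measure. So $\zeta/\eps^2\to0$ in measure. Since $h(P)=1$ and $\Phi(\nabla w)\leq1$, we have
for every matrix $Z$
$$\Phi(F+\nabla v+Z)\geq P:(\nabla w+Z)\geq\Phi(F+\nabla v)-\zeta+P:Z .$$
Fix $L,\lambda>0$. At the points where $|\nabla v|\leq L\eps$, expand the two values of
$\Phi$ by (\ref{taylor}), and take the supremum over $|Z|=\lambda\eps$. This gives
$$\eps^{-1}|P-S-\cA\nabla v|\leq\frac\zeta{\lambda\eps^2}+C\lambda+o(1).$$
The other points have measure at most $C/L^2$. As $L$ and $\lambda$ are arbitrary, the left
side tends to $0$ in measure. Then so does
$\eps^{-1}(\Theta1_{\{p\leq2\}}-\cA\nabla v)$. This sequence is bounded in $L^2$, so it
tends weakly to $0$, and (\ref{linear}) is proved.

The pair $(H,\pi)$, with $H=\nabla v_\infty$, thus solves the first order system with
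constant coefficients
$$\curl H=0,\qquad\nabla(S:H)=0,\qquad\dv(\pi S+\cA H)=0 .$$
Its symbol is injective at every $\xi\in\R^d\setminus\{0\}$. Indeed, an element of the
kernel satisfies $H=q\otimes\xi$, $q\cdot S\xi=0$ and $\pi S\xi+(\cA H)\xi=0$. The scalar
product of the last equation with $q$ gives $\cA H:H=0$. So $H=0$ by (\ref{ellip}), and
$\pi=0$ because $S$ is invertible. If $\mathcal D$ denotes the operator of the system, then
$\mathcal D^*\mathcal D$ is elliptic, and the interior estimates give
$|H|+|\pi|\leq C$ in $B_{1/8}$.

Finally, $\ex=(\Sigma-S):\nabla v+(p-\Sigma:\nabla w)$. Integrating by parts and using
(\ref{small}), we get
$$\eps^{-2}\int\eta_\theta\,\ex=-\eps^{-2}\int X:(v\otimes\nabla\eta_\theta)+o(1).$$
The right side converges to
$-\int X_\infty:(v_\infty\otimes\nabla\eta_\theta)=\int\eta_\theta\,X_\infty:H$. This is at
most $C$, whatever $\theta\leq1/8$.
\end{proof}

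\section{The onset of rigidity}

\subsection{Tail estimates for the tensions}

Let $F$ be a critical strain. When the periodic sample is loaded along the ray through $F$,
it becomes rigid at
$$\lambda_N=\max\{\lambda\ ;\ \Wp(\lambda F)=0\}.$$
As in proposition \ref{convex}, $c\leq\lambda_N\leq C$. A {\it critical self-stress} is an
$N$-periodic map $\sigma$ with the following two properties. First, $(u,\sigma)$ is a locked
state in the environment $\omega^N$, for some $u$ such that $u(x)-\lambda_NFx$ is
$N$-periodic. Secondly, its mean stress is normalized by
$$S_N:F=1,\qquad\hbox{where}\quad S_N=N^{-d}\sum_{e\in\cL_N}\sigma(e)\otimes\bar e .$$
These are the Kuhn-Tucker conditions for the convex problem that defines $\lambda_N$. So
critical self-stresses exist. By (\ref{locked}),
\begin{equation}\label{meantension}
N^{-d}\sum_{e\in\cL_N}\ell(e,\omega^N)|\sigma(e)|=S_N:\lambda_NF=\lambda_N .
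\end{equation}
Let $\sigma_N^*(e)$ be the supremum of $|\sigma(e)|$ over all the critical self-stresses.

\begin{thm}\label{tails}
Let $d\geq2$, and let $F$ be a regular and non-degenerate critical strain. Then
$\lambda_N\to1$ in probability, and there are constants $c,C\in(0,\infty)$ such that for all
$N\geq1$, $e\in\cL$ and $t>0$,
$$\pp\big(\sigma_N^*(e)>t\big)\leq C\exp\big(-c\,t^{1/(8d)}\big).$$
\end{thm}

\begin{proof}
By (\ref{meantension}) we may assume that $N$ is large, and by stationarity that
$e_-\in[0,1)^d$. Let $\nu=\alpha/16$. Choose $\theta\leq1/8$ such that
$\theta^{-2\nu}\geq4C_*+1$. For $k\geq0$, put
$$r_k=\theta^kN^2,\qquad\rho_k=r_k^{1/4},\qquad\eps_k=r_k^{-\nu}.$$
The value of $\delta$ that corresponds to $\rho_k$ is $\eps_k^4$. Let $r_{\min}$ be a large
constant, which is chosen after all the others. We say that the scale $k$ is good if
$r_k\geq r_{\min}$ and if $\omega^N$ is $(\rho_k,r_k)$-good. Let $k_*$ be the first scale
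which is not good.

Since $8\rho_k<N$, the event $\{\tau_z\omega^N\in\cG_{\rho_k}\}$ has the same probability as
$\cG_{\rho_k}$. By proposition \ref{rate} and a union bound,
\begin{equation}\label{minscale}
\pp(r_{k_*}>t)\leq C\exp(-c\,t^{1/8}),\qquad t>0 .
\end{equation}

Let $\sigma$ be any critical self-stress and let $u$ be an associated configuration. Define
$$E(s)=a(s)-\bar\Sigma(s):F+1-S:\bar F(s).$$
Suppose that $k_*>0$. We show by induction that for $0\leq k\leq k_*$,
\begin{gather}
\sum_{e_-\in B_{2r_k}}|\sigma(e)|\leq\Lambda r_k^d,\qquad E(r_k)\leq\eps_k^2,\label{ind1}\\
|a(s)-1|\leq(2C_\theta+1)\sum_{j\leq k}\eps_j\quad\hbox{for }s=r_k,\ r_k/4,\label{ind2}
\end{gather}
where $\Lambda=C\theta^{-d}$. Since $r_k\geq\theta r_{\min}$, the right side of (\ref{ind2})
is at most $1/4$ if $r_{\min}$ is large.

Let $k=0$. The first bound in (\ref{ind1}) follows from (\ref{meantension}) and
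periodicity. The periodic function $u(x)-\lambda_NFx$ has oscillation $O(N)$. So for
$s=r_0$ and $s=r_0/4$,
$$a(s)=\lambda_N+O(1/N),\quad\bar\Sigma(s)=S_N+O(1/N),\quad\bar F(s)=\lambda_NF+O(1/N).$$
Since $S_N:F=S:F=1$, we get $E(r_0)=O(1/N)\leq\eps_0^2$. In $B_{r_0}$, we have
$\Sigma_{\rho_0}:F\leq h(\Sigma_{\rho_0})$ and $S:\nabla u_{\rho_0}\leq1+C\eps_0^4$.
Integrate these two inequalities against $\eta_{r_0}$ and use lemma \ref{average}. The
result is
$$|\lambda_N-1|\leq C\eps_0^4 .$$
This gives (\ref{ind2}). It also shows that $\lambda_N\to1$ in probability, because
$\pp(k_*=0)\to0$.

Assume now that (\ref{ind1}) and (\ref{ind2}) hold for some $k<k_*$. For $y\in B_1$, let
$$w(y)=\frac{u_{\rho_k}(r_ky)}{(1+C\eps_k^4)\,r_k},\qquad\Sigma(y)=\Sigma_{\rho_k}(r_ky).$$
Then $\dv\Sigma=0$, and $\nabla w\in K$ by proposition \ref{rate}. By lemma \ref{average},
for $\theta/4\leq t\leq1$,
\begin{gather*}
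\int\eta_t\,p=a(tr_k)+O(\eps_k^4),\qquad\int\eta_t\,\ex=E(tr_k)+O(\eps_k^4),\\
\int\eta\,(p-\Sigma:\nabla w)=O(\eps_k^4).
\end{gather*}
If $r_{\min}$ is large, proposition \ref{step} applies with $\eps=2\eps_k$. It gives
$$E(r_{k+1})\leq(4C_*+1)\,\eps_k^2\leq\theta^{-2\nu}\eps_k^2=\eps_{k+1}^2 .$$
It also shows that $a(r_{k+1})$ and $a(r_{k+1}/4)$ are within $(2C_\theta+1)\eps_k$ of
$a(r_k/4)$. Lastly, $\eta_{r_k}\geq cr_k^{-d}$ on $B_{2r_{k+1}}$ and $a(r_k)\leq2$. This
gives the first bound in (\ref{ind1}) for $k+1$, and the induction is complete.

The first bound in (\ref{ind1}) holds for $k=k_*$ also when $k_*=0$. Hence
$\sigma_N^*(e)\leq\Lambda r_{k_*}^d$ in all cases, and we conclude by (\ref{minscale}).
\end{proof}

\subsection{The jump of the modulus}

The extensions $(|\nabla u(e)|-\ell(e))_+$ are the same for all the minimizers of
$\Wp(\lambda F)$, by the strict convexity of the square. Let $\phi_N(\lambda)$ be the
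proportion of the edges of $\cL_N$ whose extension is positive.

\begin{thm}\label{jump}
Let $d\geq2$. For every regular and non-degenerate critical strain $F$, and hence for almost
every non-degenerate critical strain,
$$\beta(F)>0 .$$
Moreover, there is a constant $c>0$ such that
$\liminf_{N\to\infty}\EE\phi_N(\lambda)\geq c$ for all $\lambda\in(1,2]$.
\end{thm}

\begin{proof}
Let $\sigma$ be a critical self-stress and let $u$ be a minimizer for $\Wp(\lambda F)$. By
(\ref{locked}) and (\ref{meantension}),
\begin{equation}\label{work}
\lambda=N^{-d}\sum_{\cL_N}\sigma\cdot\nabla u\leq\lambda_N+
N^{-d}\sum_{\cL_N}\sigma_N^*\,(|\nabla u|-\ell)_+ .
\end{equation}
By theorem \ref{tails}, $\EE\lambda_N\to1$, and all the moments of $\sigma^*_N(e)$ are
bounded uniformly in $N$ and $e$. Take expectations in (\ref{work}). The Cauchy-Schwarz
inequality and (\ref{perdir}) give $\lambda-1\leq CW(\lambda F)^{1/2}$. So $\beta(F)>0$ by
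(\ref{beta}).

H\"older's inequality with the exponents $4,4,2$ gives in the same way
$$\lambda-1\leq C\big(\liminf_N\EE\phi_N(\lambda)\big)^{1/4}\,W(\lambda F)^{1/2}.$$
Since $\sqrt W$ is convex, $W(\lambda F)^{1/2}\leq C(\lambda-1)$ for $1<\lambda\leq2$.
\end{proof}

\noindent{\bf Remark.} In experiments and simulations, the network is loaded along a path
$F_0+\gamma H$, with $F_0$ in the interior of $K$, and one measures the differential modulus
$\frac{d^2}{d\gamma^2}W(F_0+\gamma H)$. The path leaves $K$ at a point $F=F_0+\gamma_cH$,
which is regular for almost every $H$, and then $S:H=(1-S:F_0)/\gamma_c>0$. The differential
modulus vanishes for $0<\gamma<\gamma_c$. For $\gamma>\gamma_c$, the convex function
$\sqrt{2W}$ has slope at least $\beta\,S:H$ along the path. So the differential modulus is
at least $\beta^2(S:H)^2$ there, in the sense of distributions. When $F$ is non-degenerate,
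this rules out any law of the form $(\gamma-\gamma_c)^f$ with $f>0$.

\subsection{Planar networks}

Let $T(x,y)$ be the least total length of a path from $x$ to $y$, and let
$$\mu(x)=\lim_{n\to\infty}n^{-1}\,\EE\,T(0,\lfloor nx\rfloor),\qquad x\in\R^d,$$
be the time constant. A bigeodesic is a doubly infinite path whose finite subpaths are all
shortest paths.

\begin{thm}\label{plane}
Let $d=2$. A critical strain $F$ is non-degenerate if and only if
\begin{equation}\label{slack}
|Fx|<\mu(x)\quad\hbox{for all }x\neq0 .
\end{equation}
If $F$ is regular and (\ref{slack}) holds, then $\beta(F)>0$. If $F$ is regular, if
(\ref{slack}) fails, and if there is almost surely no bigeodesic, then $\beta(F)=0$.
\end{thm}

It is shown in the recent preprint \cite{OAI} that there is almost surely no bigeodesic on
$\Z^2$ when the lengths are i.i.d.\ and atomless, under a moment condition that bounded
lengths satisfy. For these networks, therefore, (\ref{slack}) is necessary and sufficient
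for a jump at almost every critical strain. This is the only use that we make of
\cite{OAI}. We do not know whether, in this case, (\ref{slack}) can fail on a set of
positive measure.

\begin{lem}\label{timeconst}
For all $x\in\R^d$, $\mu(x)=\max_{G\in K}|Gx|$.
\end{lem}

\begin{proof}[Proof of lemma \ref{timeconst}]
Let $\rho=\sqrt n$ and $r=(|x|+1)n$. The environment is $(\rho,r)$-good with a probability
that tends to $1$. Let $f$ be a unit vector. The configuration $u=T(0,\cdot)f$ is
admissible. Integrating $\nabla u_\rho$ from $0$ to $nx$ and using (a) of proposition
\ref{rate}, we get $T(0,\lfloor nx\rfloor)\leq n\max_K|Gx|+o(n)$.

For the converse, take $r=C(|x|+1)n$, so that $B_r$ contains the shortest paths from $0$ to
$\lfloor nx\rfloor$. Let $G\in K$, and add up the gradients of the configuration given by
(b) along such a path. We get $n|Gx|\leq T(0,\lfloor nx\rfloor)+o(n)$.
\end{proof}

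\begin{proof}[Proof of theorem \ref{plane}]
In the plane, a singular normal has the form $f\otimes x$, with $|f|=1$ and $x\neq0$. Since
$K$ is invariant under left multiplication by orthogonal matrices, lemma \ref{timeconst}
gives $h(f\otimes x)=\mu(x)$. So there is such a normal at $F$ if and only if $|Fx|=\mu(x)$
for some $x\neq0$. This proves the first assertion, and the second one follows from theorem
\ref{jump}.

Assume now that $F$ is regular and that $S=f\otimes x$. Let $q=F^\top f$ and
$F'=f\otimes q$. Then $F'\in K$ by proposition \ref{convex}, and $S:F'=1$. By proposition
\ref{geom},
\begin{equation}\label{rankone}
W((1+t)F')\geq\beta^2t^2/2,\qquad t>0 .
\end{equation}

The defect of a path is its length minus the distance $T$ between its ends. Let $J_n$ be
the set of the middle edges of the paths that have $2n+1$ edges and a defect less than
$1/n$. These sets decrease. By a diagonal argument, an edge that belongs to all of them lies
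on a bigeodesic. Hence $p_n=\max_e\pp(e\in J_n)\to0$.

Fix $n$, and let $0<t\leq(\kappa n(2n+1))^{-1}$. Define new lengths by $\ell'=(1+t)\ell$ on
$J_n$ and $\ell'=\ell$ elsewhere, and let $T'$ be the corresponding distance. Consider a
path from $y$ to $y'$ with length $L$ for $\ell$. Apart from its first $n$ and last $n$
steps, suppose that it makes $k$ steps outside $J_n$. It then contains at least $k/(2n+1)$
disjoint subpaths with defect at least $1/n$. So $L\geq T(y,y')+k/(n(2n+1))$. Its length
for $\ell'$ is at least $(1+t)L-t\kappa(k+2n)$. By the choice of $t$,
\begin{equation}\label{stretched}
T'(y,y')\geq(1+t)T(y,y')-2n\kappa t .
\end{equation}

Apply (b) of proposition \ref{rate} to $F'$, with $\rho=\sqrt N$ and $r=CN$. Take the
component along $f$ and divide it by $1+C\delta$. With a probability that tends to $1$, this
gives a real function $u_0$ such that $u_0(y)=q\cdot y+o(N)$ and
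$|u_0(y)-u_0(y')|\leq T(y,y')$ in $B_{dN}$. Let
$$u_1(y)=\min\{(1+t)u_0(y')+T'(y',y)\ ;\ y'\in V\cap B_{dN}\}.$$
Then $|\nabla u_1|\leq\ell'$, and $|u_1-(1+t)u_0|\leq2n\kappa t$ in $B_{dN}$ by
(\ref{stretched}). The configuration $u_1f$ stretches only the edges of $J_n$, each by at
most $\kappa t$. So (\ref{cutoff}) gives $W((1+t)F')\leq Cp_nt^2$. By (\ref{rankone}),
$\beta^2\leq Cp_n$ for every $n$.
\end{proof}

\section{Honeycomb, diamond and square lattices}

We finish by exhibiting open sets of non-degenerate strains. By theorem \ref{jump}, the
modulus jumps at almost every point of these sets.

Let $o=(z_1+\dots+z_d)/(d+1)$ and $V=\Z^d\cup(\Z^d+o)$. Join $z+o$ to
$z,z+z_1,\dots,z+z_d$. Up to a linear change of coordinates, this graph is the honeycomb
lattice for $d=2$ and the diamond lattice for $d=3$. Its degree $d+1$ is below Maxwell's
threshold $2d$ for rigidity. Let $\Phi_0(F)$ be the radius of the smallest ball that
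contains the points $0,Fz_1,\dots,Fz_d$. Let $\Phi_1(F)$ be the largest of the corresponding
radii for the subsets of $d$ of these points.

\begin{prop}
On this graph, suppose that the lengths take their values in $[\ell_-,\ell_+]$. Then every
critical strain such that $\Phi_1(F)/\Phi_0(F)<\ell_-/\ell_+$ is non-degenerate.
\end{prop}

For an acute triangle, $\Phi_1/\Phi_0$ is the sine of the largest angle. For a regular
simplex, it is $(1-d^{-2})^{1/2}$. So the condition defines a non-empty open subset of
$\partial K$ as soon as $\ell_+/\ell_-<d/\sqrt{d^2-1}$, whatever the law of the lengths.

\begin{proof}
If $\Phi_0(G)\leq\ell_-$, put $u(z)=Gz$ and place $u(z+o)$ at the centre of the smallest
ball that contains its neighbours. This configuration is admissible, so $G\in K$ by
(\ref{cutoff}). Hence $\Phi\leq\Phi_0/\ell_-$. On the other hand, average a periodic
minimizer over the translations of $\Z^d$. Jensen's inequality gives
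$\Wp(F)\geq\frac12(\Phi_0(F)-\ell_+)_+^2$. Hence $\Phi_0(F)\leq\ell_+$.

Let $\Pi$ be an orthogonal projection onto a hyperplane. By Helly's theorem in this
hyperplane, $\Phi_0(\Pi F)\leq\Phi_1(F)$. Therefore
$\Phi(\Pi F)\leq\Phi_1(F)/\ell_-<\Phi_0(F)/\ell_+\leq1$, and proposition \ref{geom} applies.
\end{proof}

The square lattice with equal lengths locks only when a family of lines is pulled straight,
so that (\ref{slack}) never holds. An arbitrarily weak disorder changes this.

\begin{prop}
On $\Z^2$, let $\ell(e)=1+\eps\xi(e)$, where the $\xi(e)$ are i.i.d., centred, not constant,
and $|\xi(e)|\leq1$. If $\eps>0$ is small enough, then the critical strains in a
neighbourhood of the critical dilation $\lambda I$, $\lambda>0$, are non-degenerate.
\end{prop}

\begin{proof}
Let $t=1-\lambda$, and let $u=(u^1,u^2)$ be a minimizer for $\Wp(\lambda I)$. Below, means
are taken over the translations and the environment, and terms that vanish as $N\to\infty$
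are omitted. In particular the mean of $(|\nabla u|-\ell)_+$ is $0$.

On the horizontal edges, $\ell-\nabla u^1=(\ell-|\nabla u|)+(|\nabla u|-\nabla u^1)$ has
mean $t$. So $t\geq0$, and $|\ell-\nabla u^1|$ has mean $t$. In the same way,
$|\nabla u|-\nabla u^2$ has mean at most $t$ on the vertical edges. Since
$(\nabla u^1)^2\leq2|\nabla u|(|\nabla u|-\nabla u^2)$, the mean of $|\nabla u^1|$ on these
edges is at most $C\sqrt t$. Now the increments of $u^1$ around a rectangle of width $n$ and
height $1$ add up to zero, while the total lengths of its two long sides differ on average
by at least $c\eps\sqrt n$. Hence
$$c\,\eps\sqrt n\leq2nt+C\sqrt t .$$
With $n=\lceil\eps^{-2/3}\rceil$, we obtain $\lambda\leq1-c\eps^{4/3}$.

Consider next a self-avoiding path of $n$ steps from $0$ to $y$. If $|y|\leq(1-\eps)n$, its
length is at least $|y|$. Otherwise one coordinate of $y$ has modulus at least
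$|y|^2/n\geq(1-2\eps)n$, so that all but $2\eps n$ of the steps are equal. For large $n$,
there are at most $\exp(Cn\eps|\log\eps|)$ such paths. By Hoeffding's inequality and the
Borel-Cantelli lemma, almost surely and for large $n$, they all have length at least
$(1-C\eps^{3/2}|\log\eps|^{1/2})n$. Therefore, for small $\eps$ and $x\neq0$,
$$\mu(x)\geq(1-C\eps^{3/2}|\log\eps|^{1/2})\,|x|>\lambda|x| .$$
So $\lambda I$ is non-degenerate by theorem \ref{plane}, and this property is open.
\end{proof}

\end{document}
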